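\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathsf V}
\newcommand{\D}{\mathsf D}
\newcommand{\N}{\mathsf N}
\newcommand{\OO}{\mathcal O}
\newcommand{\CP}{\mathcal C_P}
\newcommand{\nn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Linear response and distributional drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a criterion for adding a distributional drift to a diffusion on a general state space. It involves only the first term of Duhamel's expansion, measured against the standard deviation of the test function. If that term is of order $t^\theta$ with $\theta>1/4$, the perturbed martingale problem is well-posed and its transition probabilities are locally Lipschitz functions of the drift in total variation. No Schauder estimate is needed. We deduce weak well-posedness for time-dependent drifts of any H\"older regularity above the Euclidean threshold $-1/2$ in three settings: Brownian motion reflected in a bounded Lipschitz domain, evolution equations in Hilbert spaces, and hypoelliptic diffusions of H\"ormander type.
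\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{State of the art}

The equation
$$dY_t=b_t(Y_t)\,dt+dW_t$$
in $\R^d$ has a unique weak solution for many drifts that are not functions. Bass and Chen \cite{BC} treated measures of Kato class. By the works of Flandoli, Issoglio and Russo \cite{FIR}, Delarue and Diel \cite{DD}, Cannizzaro and Chouk \cite{CC}, and Zhang and Zhao \cite{ZZ}, one can take $b_t$ in the H\"older--Besov space of exponent $-\alpha$, for any $\alpha<1/2$. This range is called the Young regime. Rougher drifts require additional data \cite{DD,CC} or some structure, such as a vanishing divergence \cite{HZ,GP,CHZ2}. Otherwise uniqueness can fail \cite{KP}.

The usual proofs solve the backward Kolmogorov equation in a space where $\nabla u$ is regular enough for Bony's estimate to define $b\cdot\nabla u$. This step is an obstacle for three basic classes of diffusions.

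\begin{itemize}
\item \emph{Reflected diffusions.} In a Lipschitz domain, solutions of the Neumann heat equation can have an unbounded gradient even when $b=0$. Gradient drifts can be treated by symmetric Dirichlet forms. The other known results concern drifts that are functions \cite{Tru,YZ,Wang} or, in smooth domains, measures of Kato class \cite{WYZ}.

\item \emph{Infinite dimension.} The results for general drifts on a Hilbert space, such as \cite{DFPR,Pri,BOS,ABGS}, take $b$ to be a function of the state. Distributions have been handled for drifts of a special form, notably the local drifts $g(Y_t(z))$ of the stochastic heat equation \cite{ABLM,BM}.

\item \emph{Hypoelliptic diffusions.} Distributional drifts are understood for kinetic equations \cite{HZZZ,CHZ1}, where the reference process is Gaussian. On Carnot groups, Nam \cite{Nam} treats drifts that are functions.
\end{itemize}

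To our knowledge, well-posedness for a general drift in the Young regime was open in each of these classes. We prove it in all three, as a consequence of one theorem that makes no assumption on the geometry or on the dimension.

\subsection{The linear response of a diffusion}

Let $X$ be a diffusion on a space $E$, driven by a cylindrical Wiener process on a Hilbert space $H$. Write $P_t$ for its semigroup and $\nabla$ for the gradient in the directions of the noise. Our assumptions, stated in Section \ref{ss:ref}, amount to the Markov property, It\^o's formula and Kolmogorov's continuity criterion.

A \emph{bounded drift} is a bounded Borel map $b:\R_+\times E\to H$. Girsanov's theorem gives the transition operators $U^b_{s,t}$ of the diffusion with drift $b$. Their derivative at $b=0$ is the \emph{linear response}
\begin{equation}\label{eq:T}
T^b_{s,t}f:=\int_s^tP_{r-s}\big(b_r\cdot\nabla P_{t-r}f\big)\,dr.
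\end{equation}
We compare it with the standard deviation
$$\V_tf:=\big(P_t(f^2)-(P_tf)^2\big)^{1/2}.$$
For $0<\theta\le1/2$, let $[b]_\theta$ be the least constant such that
\begin{equation}\label{eq:norm}
|T^b_{s,t}f|\le[b]_\theta\,(t-s)^\theta\,\V_{t-s}f\qquad\text{on }E,
\end{equation}
for all bounded Borel $f$ and all $0<t-s\le1$.

\begin{definition}
A \emph{Young drift} of order $\theta\in(1/4,1/2]$ is a sequence $b=(b^n)$ of bounded drifts that is Cauchy for $[\cdot]_\theta$. We set $T^b:=\lim T^{b^n}$ and $[b]_\theta:=\lim[b^n]_\theta$. Two sequences are identified if their difference tends to zero for $[\cdot]_{\theta'}$, for some $\theta'>1/4$.
\end{definition}

The exponent $1/4$ has a simple explanation. On two consecutive intervals of length $h$, the operators $P+T^b$ compose up to an error $T^bT^b$, of size $h^{2\theta}$. A unit interval produces about $1/h$ such errors. When measured against $\V$ they add up in squares, by the law of total variance, so their sum is small as soon as $2\theta>1/2$. A drift of regularity $-\alpha$ should have order $\theta=(1-\alpha)/2$, and the condition becomes $\alpha<1/2$.

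The exponent $1/2$ is that of L\^e's stochastic sewing lemma \cite{Le}. Here it acts on transition operators, in the multiplicative form of sewing found in \cite{FPM,Davie}.

As usual with distributional drifts, the drift term makes sense only along processes that satisfy an a priori bound. We ask that the conditional laws obey \eqref{eq:reg} below, and we define solutions by a martingale problem within that class; see Definition \ref{def:sol}.

\begin{theorem}\label{thm:main}
Let $b=(b^n)$ be a Young drift of order $\theta$, and let $x\in E$.
\begin{enumerate}
\item There is a solution with drift $b$ started from $x$, unique in law. It is a continuous Markov process, whose transition operators we denote by $U^b_{s,t}$.
\item The diffusions with drifts $b^n$ converge to it in law on $C(\R_+,E)$. Their finite-dimensional distributions converge in total variation.
\item If $c$ is another Young drift of order $\theta$ and $[b]_\theta,[c]_\theta\le K$, then
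\begin{equation}\label{eq:main}
|U^b_{s,t}f-U^c_{s,t}f|\le C\,[b-c]_\theta\,(t-s)^\theta\,\V_{t-s}f,\qquad0<t-s\le1,
\end{equation}
where $C$ depends only on $\theta$ and $K$.
\end{enumerate}
\end{theorem}

By duality, \eqref{eq:main} says that $U^b_{s,t}(x,\cdot)$ has a density in $L^2(P_{t-s}(x,\cdot))$, which is a locally Lipschitz function of $b$. This is stronger than the corresponding bound in total variation.

\subsection{Three singular equations}

Let $G_\tau=e^{\tau\Delta}$ be the heat semigroup of $\R^d$. We write $C^{-\alpha}$ for the space of distributions $b_t$ on $\R^d$, measurable in $t$, such that
$$\|b\|_{C^{-\alpha}}:=\sup_{t\ge0}\ \sup_{0<\tau\le1}\tau^{\alpha/2}\|G_\tau b_t\|_\infty<\infty.$$
Let $\OO\subset\R^d$ be a bounded Lipschitz domain with inward normal $\nn$. Our first equation is
\begin{equation}\label{eq:refl}
dY_t=b_t(Y_t)\,dt+dW_t+\nn(Y_t)\,d\ell_t,\qquad Y_t\in\overline\OO,
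\end{equation}
where $\ell$ is the boundary local time.

\begin{theorem}\label{thm:refl}
Let $0<\alpha<1/2$. Every $b\in C^{-\alpha}$ defines a Young drift for reflected Brownian motion in $\OO$. Hence \eqref{eq:refl} has a solution from every point of $\overline\OO$, unique in law. If $b$ and $c$ have norm at most $K$, then
$$|U^b_{s,t}f-U^c_{s,t}f|\le C(\OO,\alpha,K)\,\|b-c\|_{C^{-\alpha}}\,(t-s)^{(1-\alpha)/2}\,\V_{t-s}f,\qquad0<t-s\le1.$$
Conclusion (2) of Theorem \ref{thm:main} holds for any bounded drifts that converge to $b$ in $C^{-\alpha'}$, for some $\alpha'\in[\alpha,1/2)$.
\end{theorem}

In particular the mollified equations converge, and the limit does not depend on the mollifier. Proposition \ref{prop:sko} shows that the limit satisfies \eqref{eq:refl} with a Brownian motion $W$, the two singular terms being defined by approximation.

For the other two equations we measure regularity with the semigroup itself, as Bailleul and Bernicot do in \cite{BB}. Thus $\CP^{-\alpha}$ is the space of drifts with
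$$\|b\|_{\CP^{-\alpha}}:=\sup_{t\ge0}\ \sup_{0<r\le1}r^{\alpha/2}\|P_rb_t\|_\infty<\infty;$$
the precise definition is in Section \ref{ss:holder}.

\begin{theorem}\label{thm:hilb}
Let $A\ge0$ be a self-adjoint operator on $H$ such that $(1+A)^{\eta-1}$ has finite trace for some $\eta\in(0,1)$. The conclusions of Theorem \ref{thm:refl} hold for the equation
$$dY_t=-AY_t\,dt+b_t(Y_t)\,dt+dW_t$$
in $H$, with $\CP^{-\alpha}$ in place of $C^{-\alpha}$. The constant depends only on $\alpha$ and $K$.
\end{theorem}

The case $H=\R^d$, $A=0$ gives a dimension-free stability estimate for the Euclidean equation.

\begin{theorem}\label{thm:horm}
Let $V_0,\dots,V_m$ be vector fields on $\R^d$, bounded with all their derivatives, that satisfy the parabolic H\"ormander condition uniformly. The conclusions of Theorem \ref{thm:refl} hold for
$$dY_t=V_0(Y_t)\,dt+\sum_{i=1}^mV_i(Y_t)\circ\big(dW^i_t+b^i_t(Y_t)\,dt\big),$$
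with $\CP^{-\alpha}$ in place of $C^{-\alpha}$. The constant depends on $\alpha$, $K$ and the vector fields.
\end{theorem}

An example in Section \ref{ss:sharp} shows that \eqref{eq:main} is false for $\theta<1/4$. We do not consider the endpoint $\theta=1/4$, nor strong solutions.

\medskip

Section \ref{sec:sew} contains the sewing estimates and the construction of the drift term. Theorem \ref{thm:main} is proved in Section \ref{sec:mp}. Section \ref{sec:refl} treats reflected Brownian motion, and Section \ref{sec:other} the two other equations. The bounds that we need on the Neumann heat kernel are proved in the Appendix.

\medskip

We use the following notation.
\begin{itemize}
\item The letter $f$ always denotes a bounded Borel function on $E$. Note that $\V_tf\le\|f\|_\infty$.
\item $\E_s$ is the conditional expectation given $\F_s$, and $\|\cdot\|_2$ is the $L^2$ norm of a random variable.
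\item $a\lesssim a'$ means $a\le Ca'$, where $C$ depends only on the fixed parameters of the statement being proved.
\end{itemize}

\section{Sewing with variances}\label{sec:sew}

We first fix the setting. We then introduce the processes along which a Young drift can be integrated, and construct the integral.

\subsection{Reference diffusions}\label{ss:ref}

Let $E$ be a complete separable metric space and $H$ a separable Hilbert space. We are given laws $\PP_x$, Borel in $x\in E$, for a pair $(X,W)$. Here $X$ is continuous in $E$ with $X_0=x$, and $W$ is a cylindrical Wiener process on $H$. Let $(\F_t)$ be the filtration of the pair, and $P_tf(x)=\E_xf(X_t)$. We assume the following.

\begin{itemize}
\item[(M)] Given $\F_s$, the pair $(X_{s+\cdot},W_{s+\cdot}-W_s)$ has law $\PP_{X_s}$.

\item[(I)] There are Borel maps $(t,x)\mapsto\nabla P_tf(x)\in H$, for $t>0$, which are linear in $f$ and satisfy $\nabla P_t(P_sf)=\nabla P_{t+s}f$, such that under $\PP_x$
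$$P_{t-\tau}f(X_\tau)=P_tf(x)+\int_0^\tau\nabla P_{t-r}f(X_r)\cdot dW_r,\qquad0\le\tau<t.$$

\item[(K)] For each $x$ and $T$ there are $p\ge1$, $q>2$ and a continuous increasing function $\kappa$ such that $\E_x\dist(X_s,X_t)^{2p}\le(\kappa(t)-\kappa(s))^q$ for $s\le t\le T$.
\end{itemize}

Since $X$ is continuous, martingale convergence extends (I) to $\tau=t$. It\^o's isometry then gives
\begin{equation}\label{eq:ito}
(\V_tf)^2=\int_0^tP_r|\nabla P_{t-r}f|^2\,dr.
\end{equation}
So \eqref{eq:T} converges absolutely, and $[b]_\theta\le\|b\|_\infty$ for a bounded drift. The semigroup property gives the law of total variance and an additivity relation:
\begin{gather}
(\V_{h+k}f)^2=\big(\V_h(P_kf)\big)^2+P_h\big((\V_kf)^2\big),\label{eq:var}\\
T^b_{s,t}=T^b_{s,u}P_{t-u}+P_{u-s}T^b_{u,t},\qquad s<u<t.\label{eq:chen}
\end{gather}

Let $c$ be a bounded drift, and let $\mathcal E$ be the stochastic exponential of $\int c_{s+r}(X_r)\cdot dW_r$. The \emph{diffusion with drift $c$} started from $x$ at time $s$ is the Girsanov transform of $\PP_x$ by $\mathcal E$. It is Markov, with transition operators $U^c_{s,s+h}f(x)=\E_x[\mathcal E_hf(X_h)]$. Since $\E_x\mathcal E_h=1$, the Cauchy--Schwarz inequality gives
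\begin{equation}\label{eq:gir}
|U^c_{s,s+h}f-P_hf|\le\big(e^{h\|c\|_\infty^2}-1\big)^{1/2}\,\V_hf.
\end{equation}
None of our estimates depends on the starting time, which we take to be $0$ in the notation.

\subsection{Regular processes}

All our sewing arguments end with the following lemma.

\begin{lemma}\label{lem:num}
Let $\gamma>1/2$ and $\theta>0$. Suppose that $N:(0,1]\to\R_+$ satisfies $N(h)=o(\sqrt h)$ as $h\to0$, and
$$N(2h)\le(\sqrt2+Kh^\theta)N(h)+\eps h^\gamma,\qquad h\le1/2.$$
Then $N(h)\le C(\gamma,\theta,K)\,\eps h^\gamma$.
\end{lemma}

\begin{proof}
Set $h_j=2^{-j}h$ and $n_j=N(h_j)/\sqrt{h_j}$. Then $n_{j-1}\le(1+Kh_j^\theta)n_j+\eps h_j^{\gamma-1/2}$ and $n_j\to0$. Hence
$$n_0\le\eps\prod_{j\ge1}(1+K2^{-j\theta})\sum_{j\ge1}h_j^{\gamma-1/2}.\qedhere$$
\end{proof}

A first consequence is a special case of the stochastic sewing lemma \cite{Le}.

\begin{lemma}\label{lem:le}
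Let $\gamma>1/2$, and let $a$ be a bounded progressive process with values in $H$. If $|\E_s\int_s^ta_r\,dr|\le\eps(t-s)^\gamma$ for $t-s\le1$, then $\|\int_s^ta_r\,dr\|_2\le C(\gamma)\,\eps(t-s)^\gamma$ for $t-s\le1$.
\end{lemma}

\begin{proof}
Set $N(h)=\sup_s\|\int_s^{s+h}a_r\,dr\|_2=O(h)$. The integral over $[s+h,s+2h]$, minus its conditional expectation given $\F_{s+h}$, is orthogonal to the integral over $[s,s+h]$. So $N(2h)\le\sqrt2N(h)+\eps h^\gamma$, and Lemma \ref{lem:num} applies.
\end{proof}

Let now $Y$ be a continuous adapted process in $E$, on any filtered probability space. Consider a family $\Xi$ of $\F_s$-measurable random variables $\Xi_{s,t}f$. We denote by $|\Xi|_h$ the least constant such that, for each $s$ and $f$,
$$|\Xi_{s,s+h}f|\le|\Xi|_h\,\V_hf(Y_s)\qquad\text{almost surely}.$$
A family of operators such as $T^b$ is evaluated at $Y_s$. The deviation of $Y$ from the reference diffusion is the family
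$$\D_{s,t}f:=\E_sf(Y_t)-P_{t-s}f(Y_s).$$

\begin{definition}
The process $Y$ is \emph{$(\theta,K)$-regular} if
\begin{equation}\label{eq:reg}
|\D|_h\le Kh^\theta,\qquad0<h\le1.
\end{equation}
It is \emph{regular} if this holds for some $K$ and some $\theta\in(1/4,1/2]$.
\end{definition}

By \eqref{eq:gir}, a diffusion with bounded drift is regular, with $\theta=1/2$. For any Borel function $g$, truncation and the inequality $\V_hg\le(P_hg^2)^{1/2}$ give
\begin{equation}\label{eq:dom}
\E_s|g(Y_{s+h})|\le(1+|\D|_h)\,\big(P_hg^2(Y_s)\big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:two}
Let $u=s+h$ and $t=s+2h$. For any family $\Xi$,
\begin{equation}\label{eq:two}
|\Xi_{s,u}(P_hf)|+\E_s|\Xi_{u,t}f|\le(\sqrt2+|\D|_h)\,|\Xi|_h\,\V_{2h}f(Y_s).
\end{equation}
Moreover, if $g$ is a Borel function with $|g|\le\lambda\V_hf$ on $E$, then
\begin{equation}\label{eq:comp}
|\Xi_{s,u}g|\le\lambda\,|\Xi|_h\,\V_{2h}f(Y_s).
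\end{equation}
\end{lemma}

\begin{proof}
Let $a$ and $a'$ be the values at $Y_s$ of $\V_h(P_hf)$ and $\big(P_h((\V_hf)^2)\big)^{1/2}$. By \eqref{eq:var}, $a^2+a'^2=\V_{2h}f(Y_s)^2$. By \eqref{eq:dom}, the left side of \eqref{eq:two} is at most $|\Xi|_h\big(a+(1+|\D|_h)a'\big)$, which proves \eqref{eq:two}. For \eqref{eq:comp}, note that $\V_hg(Y_s)\le(P_hg^2(Y_s))^{1/2}\le\lambda a'$.
\end{proof}

\subsection{The drift integral}

For a regular process $Y$ and a bounded drift $c$, set
$$I^c_{s,t}f:=\E_s\int_s^t\big(c_r\cdot\nabla P_{t-r}f\big)(Y_r)\,dr.$$
The integrand is in $L^1(dr\otimes d\PP)$, by \eqref{eq:dom} and \eqref{eq:ito} on intervals of length at most one. The next estimates do not involve $\|c\|_\infty$.

\begin{proposition}\label{prop:int}
Let $Y$ be $(\theta,K)$-regular, with $1/4<\theta\le1/2$. There is a constant $C=C(\theta,K)$ such that, for every bounded drift $c$,
\begin{equation}\label{eq:J}
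|I^c-T^c|_h\le C\,[c]_\theta\,h^{2\theta},\qquad h\le1,
\end{equation}
and, for $\sigma<\tau\le t$ with $\tau-\sigma\le1$,
\begin{equation}\label{eq:L2}
\Big\|\int_\sigma^\tau\big(c_r\cdot\nabla P_{t-r}f\big)(Y_r)\,dr\Big\|_2\le C\,[c]_\theta\,\|f\|_\infty\,(\tau-\sigma)^\theta.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1 -- proof of \eqref{eq:J}.} Set $J=I^c-T^c$. Apply \eqref{eq:reg} to truncations of $c_r\cdot\nabla P_{t-r}f$, and then use \eqref{eq:ito}. For $t=s+h$ this gives
$$|J_{s,t}f|\le Kh^\theta\|c\|_\infty\int_s^t\big(P_{r-s}|\nabla P_{t-r}f|^2(Y_s)\big)^{1/2}dr\le K\|c\|_\infty h^{\theta+1/2}\,\V_hf(Y_s).$$
So $|J|_h=o(\sqrt h)$.

Now let $u=s+h$ and $t=s+2h$. We have $I^c_{s,t}f=I^c_{s,u}(P_hf)+\E_sI^c_{u,t}f$. Subtracting \eqref{eq:chen},
$$J_{s,t}f=J_{s,u}(P_hf)+\E_sJ_{u,t}f+\D_{s,u}\big(T^c_{u,t}f\big).$$
Lemma \ref{lem:two} yields
\begin{equation}\label{eq:rec}
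|J|_{2h}\le(\sqrt2+|\D|_h)\,|J|_h+|\D|_h\,[c]_\theta\,h^\theta.
\end{equation}
Since $|\D|_h\le Kh^\theta$ and $2\theta>1/2$, Lemma \ref{lem:num} gives \eqref{eq:J}.

\smallskip

\textbf{Step 2 -- a sum of variances.} Assume $\|f\|_\infty\le1$. Fix $j\ge0$ and set
$$h=2^{-j}(\tau-\sigma),\qquad s_i=\sigma+ih,\qquad f_i=P_{t-s_i}f,\qquad v_i=\V_hf_{i+1}(Y_{s_i}).$$
Since $P_hf_{i+1}=f_i$, we have
$$v_i^2=\E_{s_i}f_{i+1}^2(Y_{s_{i+1}})-f_i^2(Y_{s_i})-\D_{s_i,s_{i+1}}(f_{i+1}^2).$$
The square is $2$-Lipschitz on $[-1,1]$, so $\V_h(f_{i+1}^2)\le2\V_hf_{i+1}$. The last term above is therefore bounded by $2Kh^\theta v_i\le\frac12v_i^2+2K^2h^{2\theta}$. The other two terms telescope in expectation. Hence
\begin{equation}\label{eq:sumvar}
\sum_{i<2^j}\E v_i^2\le2+4K^22^jh^{2\theta}.
\end{equation}

\smallskip

\textbf{Step 3 -- proof of \eqref{eq:L2}.} Let $a_r$ be the integrand in \eqref{eq:L2}, and set
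$$Z_i=\E_{s_i}\int_{s_i}^{s_{i+1}}a_r\,dr=I^c_{s_i,s_{i+1}}f_{i+1},\qquad S_j=\sum_{i<2^j}Z_i.$$
For a bounded progressive process $a$, the difference $\int_\sigma^\tau a_r\,dr-S_j$ is a sum of $2^j$ orthogonal terms of size $O(2^{-j})$, so it tends to zero. The map $a\mapsto S_j$ is a contraction in $L^1$. By truncation, $S_j\to\int_\sigma^\tau a_r\,dr$ in $L^1$ for our integrand too.

Step 1 gives $|Z_i|\lesssim[c]_\theta h^\theta v_i$, and in particular $|S_0|\lesssim[c]_\theta(\tau-\sigma)^\theta$. For $j\ge1$,
$$S_j-S_{j-1}=\sum_{i\text{ odd}}\big(Z_i-\E_{s_{i-1}}Z_i\big)$$
is an orthogonal sum. By \eqref{eq:sumvar} and $\theta\le1/2$,
$$\|S_j-S_{j-1}\|_2^2\lesssim[c]_\theta^2\big(h^{2\theta}+2^jh^{4\theta}\big)\lesssim[c]_\theta^2\,(\tau-\sigma)^{2\theta}\,2^{-j(4\theta-1)}.$$
As $\theta>1/4$, we can sum over $j$.
\end{proof}

Let $b=(b^n)$ be a Young drift and $Y$ a regular process. Lowering the exponents, we may use the same $\theta$ for both. By \eqref{eq:L2}, the limit
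$$\int_0^\tau\big(b_r\cdot\nabla P_{t-r}f\big)(Y_r)\,dr:=\lim_n\int_0^\tau\big(b^n_r\cdot\nabla P_{t-r}f\big)(Y_r)\,dr$$
exists in $L^2$ and does not depend on the sequence that represents $b$. So $I^b$ is defined, and it satisfies \eqref{eq:J}.

\begin{definition}\label{def:sol}
A \emph{solution with drift $b$} is a regular process $Y$ such that, for all $t$ and $f$,
\begin{equation}\label{eq:mp}
P_{t-\tau}f(Y_\tau)-\int_0^\tau\big(b_r\cdot\nabla P_{t-r}f\big)(Y_r)\,dr,\qquad0\le\tau\le t,
\end{equation}
is a martingale. Equivalently, $\D_{s,t}=I^b_{s,t}$ for $t-s\le1$.
\end{definition}

By (I) and Girsanov's theorem, the diffusion with a bounded drift is a solution. Indeed \eqref{eq:mp} is then a local martingale dominated by an integrable random variable.

\begin{remark}
The definition contains the martingale problem on the domain of the reference generator $L$. Let $\varphi=\int_0^\infty e^{-t}P_tf\,dt$, so that $(1-L)\varphi=f$ and $\nabla\varphi=\int_0^\infty e^{-t}\nabla P_tf\,dt$. Stop \eqref{eq:mp} at $t$ and integrate against $e^{-t}dt$. One finds that
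$$e^{-\tau}\varphi(Y_\tau)-\lim_n\int_0^\tau e^{-r}\big(L\varphi-\varphi+b^n_r\cdot\nabla\varphi\big)(Y_r)\,dr$$
is a martingale.
\end{remark}

\section{The martingale problem}\label{sec:mp}

We prove an a priori bound for bounded drifts, then a stability estimate. Theorem \ref{thm:main} follows from the two. Throughout, $1/4<\theta\le1/2$ and $K>0$.

\subsection{A priori estimate}

\begin{proposition}\label{prop:apriori}
Let $c$ be a bounded drift with $[c]_\theta\le K$. For $t-s=h\le1$,
\begin{equation}\label{eq:apriori}
|U^c_{s,t}f-P_hf|\le Ch^\theta\,\V_hf,\qquad|U^c_{s,t}f-P_hf-T^c_{s,t}f|\le Ch^{2\theta}\,\V_hf,
\end{equation}
with $C=C(\theta,K)$.
\end{proposition}

\begin{proof}
Let $Y$ be the diffusion with drift $c$, started at an arbitrary time and point. It is regular, with a constant that for now depends on $\|c\|_\infty$, and $\D=I^c$. Set $N(h)=|\D-T^c|_h$. We saw in the proof of Proposition \ref{prop:int} that $N(h)=o(\sqrt h)$. Since $|\D|_h\le Kh^\theta+N(h)$, inequality \eqref{eq:rec} gives
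$$N(2h)\le\sqrt2\,N(h)+\big(Kh^\theta+N(h)\big)^2.$$

Set $M=4/(2^{2\theta}-\sqrt2)$, and choose $h_0\le1$ with $MKh_0^\theta\le1/2$. Fix $0<\eps\le K/2$, and consider the inequality
\begin{equation}\label{eq:ind}
N(h)\le\eps\sqrt h+MK^2h^{2\theta}.
\end{equation}
It holds for all small $h$. If it holds for some $h\le h_0/2$, then $N(h)\le Kh^\theta$, and so
$$N(2h)\le\eps\sqrt{2h}+(\sqrt2M+4)K^2h^{2\theta}=\eps\sqrt{2h}+MK^2(2h)^{2\theta}.$$
Thus \eqref{eq:ind} holds for all $h\le h_0$, and $|\D|_h\le2Kh^\theta$ in that range.

For longer intervals we use the identity
\begin{equation}\label{eq:add}
\D_{s,t}f=\D_{s,u}(P_{t-u}f)+\E_s\D_{u,t}f.
\end{equation}
With \eqref{eq:var} and \eqref{eq:dom}, it gives $1+|\D|_{h+k}\le(1+|\D|_h)(1+|\D|_k)$. Hence $Y$ is $(\theta,C)$-regular with $C=C(\theta,K)$. Then \eqref{eq:J} gives $|\D-T^c|_h\lesssim h^{2\theta}$ for $h\le1$. At the starting time, these two bounds are \eqref{eq:apriori}.
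\end{proof}

\subsection{Stability estimate}

\begin{proposition}\label{prop:stab}
Let $Y$ be a $(\theta,K)$-regular solution with a Young drift $b$ of order $\theta$. Let $c$ be a bounded drift with $[c]_\theta\le K$. For $t-s=h\le1$,
$$\big|\E_sf(Y_t)-U^c_{s,t}f(Y_s)\big|\le C(\theta,K)\,[b-c]_\theta\,h^\theta\,\V_hf(Y_s).$$
\end{proposition}

\begin{proof}
Set $\eps=[b-c]_\theta$ and
$$\Xi_{s,t}f=\E_sf(Y_t)-U^c_{s,t}f(Y_s),\qquad R=\Xi-T^{b-c}.$$
Since $\D=I^b$, we have $R=(I^b-T^b)-(U^c-P-T^c)$. So $|R|_h=O(h^{2\theta})=o(\sqrt h)$, by \eqref{eq:J} and \eqref{eq:apriori}.

Let $u=s+h$ and $t=s+2h$. The Chapman--Kolmogorov equation for $U^c$ gives
$$\Xi_{s,t}f=\Xi_{s,u}(U^c_{u,t}f)+\E_s\Xi_{u,t}f.$$
Subtracting \eqref{eq:chen} for $b-c$, we obtain
$$R_{s,t}f=R_{s,u}(P_hf)+\E_sR_{u,t}f+\Xi_{s,u}\big(U^c_{u,t}f-P_hf\big)+\D_{s,u}\big(T^{b-c}_{u,t}f\big).$$
Apply \eqref{eq:two} to the first two terms and \eqref{eq:comp} to the last two. With \eqref{eq:apriori}, this gives
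$$|R|_{2h}\le(\sqrt2+Kh^\theta)|R|_h+Ch^\theta\big(|R|_h+\eps h^\theta\big)+K\eps h^{2\theta}.$$
By Lemma \ref{lem:num}, $|R|_h\lesssim\eps h^{2\theta}$. Therefore $|\Xi|_h\lesssim\eps h^\theta$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1 -- the transition operators.} By Proposition \ref{prop:apriori}, the diffusions $Y^n$ with drifts $b^n$ are $(\theta,C)$-regular, uniformly in $n$ and in the starting time and point. Proposition \ref{prop:stab}, at the starting time, proves \eqref{eq:main} for bounded drifts.

It follows that $U^{b^n}_{s,t}(y,\cdot)$ is Cauchy in total variation, uniformly in $y$. This holds first for $t-s\le1$, and then for all $s<t$ by composition. The limits $U^b_{s,t}$ are Markov kernels. They satisfy the Chapman--Kolmogorov equation, \eqref{eq:apriori} and \eqref{eq:main}. The finite-dimensional distributions of $Y^n$ converge in total variation to those defined by $U^b$.

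\smallskip

\textbf{Step 2 -- the paths.} Iterating \eqref{eq:dom} gives $U^{b^n}_{s,t}g\le C_T(P_{t-s}g^2)^{1/2}$ for $g\ge0$ and $t\le T$. We use this on $[s,t]$ and then on $[0,s]$. By (K),
$$\E\dist(Y^n_s,Y^n_t)^p\le C_T^2\big(\E_x\dist(X_s,X_t)^{2p}\big)^{1/2}\le C_T^2\,(\kappa(t)-\kappa(s))^{q/2}.$$
Since $q/2>1$, Kolmogorov's criterion with the clock $\kappa$ gives equicontinuity in probability. The one-time marginals are tight by Step 1. So the laws are tight on $C(\R_+,E)$, and they converge to the law of a continuous Markov process $Y$ with transition operators $U^b$. This process is regular.

\smallskip

\textbf{Step 3 -- the limit is a solution.} For this process, $|\D-T^b|_h\lesssim h^{2\theta}$ by \eqref{eq:apriori}, and $|I^b-T^b|_h\lesssim h^{2\theta}$ by \eqref{eq:J}. So $\Xi=\D-I^b$ satisfies $|\Xi|_h=o(\sqrt h)$. Both $\D$ and $I^b$ satisfy the identity \eqref{eq:add}, so \eqref{eq:two} gives
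$$|\Xi|_{2h}\le(\sqrt2+Ch^\theta)|\Xi|_h.$$
Lemma \ref{lem:num} with $\eps=0$ shows that $\D=I^b$.

\smallskip

\textbf{Step 4 -- uniqueness.} Let $Y'$ be any solution, in any filtration. After lowering $\theta$, we can apply Proposition \ref{prop:stab} to $Y'$ with $c=b^n$. In the limit, $\E_sf(Y'_t)=U^b_{s,t}f(Y'_s)$ for $t-s\le1$. So $Y'$ is Markov with transition operators $U^b$, and its starting point determines its law.
\end{proof}

\begin{remark}
By \eqref{eq:apriori}, $U^b_{s,t}f$ is the uniform limit of $P_\eps U^b_{s+\eps,t}f$ as $\eps\to0$. So $U^b$ is strong Feller whenever $P$ is, as in the three examples.
\end{remark}

\section{Reflected Brownian motion in a Lipschitz domain}\label{sec:refl}

Here $E=\overline\OO$, $H=\R^d$, and $X$ is reflected Brownian motion. From every starting point it satisfies \eqref{eq:refl} with $b=0$, where $\ell$ is the additive functional whose Revuz measure is half the surface measure $\Sigma$; see \cite{BH1,BH2} and \cite[Example 5.2.2]{FOT}. Its generator is the Neumann operator $L=\frac12\Delta$, for which
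\begin{equation}\label{eq:green}
\int_\OO\nabla u\cdot\nabla v=-2\int_\OO v\,Lu,\qquad u\in\operatorname{Dom}(L),\quad v\in H^1(\OO).
\end{equation}
The heat kernel $p_t$ is continuous and positive on $\overline\OO\times\overline\OO$, and
\begin{equation}\label{eq:gauss}
|\partial_t^kp_t(x,y)|\le Ct^{-k-d/2}e^{-|x-y|^2/(Ct)},\qquad k\le2,\quad t\le2;
\end{equation}
see \cite{BH2,Davies,GSC}.

We let $\nabla$ be the usual gradient in $\OO$, and zero on the boundary. Assumption (M) holds because $W$ is an additive functional, and (K) follows from \eqref{eq:gauss}. Assumption (I) is Fukushima's decomposition \cite{FOT} applied to the eigenfunction expansion of $P_{t-r}f$. It holds from every starting point because $X_r$ has a density for $r>0$.

Set $\rho=\dist(\cdot,\partial\OO)$ and $w_r=r^{-1/2}(1+\rho/\sqrt r)^{-2}$. The following lemma is proved in the Appendix. Its gradient bound is in integral form, since a pointwise bound would be false.

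\begin{lemma}\label{lem:kernel}
For $t\le1$ and $x\in\overline\OO$,
\begin{equation}\label{eq:fisher}
|LP_tf|\lesssim t^{-1}\,\V_tf,\qquad\int_\OO\frac{|\nabla_yp_t(x,y)|^2}{p_t(x,y)}\,dy\lesssim t^{-1}.
\end{equation}
For $\delta>0$ and $0<\alpha<1/2$,
\begin{equation}\label{eq:layer}
P_t\mathbf 1_{\{\rho\le\delta\}}\lesssim\delta\,t^{-1/2},\qquad P_t(\rho^{-2\alpha})\lesssim t^{-\alpha}.
\end{equation}
For $r>0$,
\begin{equation}\label{eq:w}
\int p_t(\cdot,z)\,\Sigma(dz)\lesssim w_t,\qquad P_tw_r\lesssim w_{r+t},\qquad P_t(w_{r+t}^2)\lesssim w_{r+t}^2.
\end{equation}
\end{lemma}

\subsection{Response estimate}

We decompose the drift along the heat flow of $\R^d$. As in \cite{BB}, an integration by parts against the generator takes the place of localization in frequency. For this we split each scale into a gradient and the divergence of an antisymmetric matrix. This classical device, used for singular drifts in \cite{GP,CHZ2}, ensures that the Hessian of $P_tf$ never appears.

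\begin{proposition}\label{prop:refl}
Let $0<\alpha<1/2$. Every bounded Borel $c:\R_+\times\R^d\to\R^d$ satisfies
$$[c]_{(1-\alpha)/2}\le C(\OO,\alpha)\,\|c\|_{C^{-\alpha}}.$$
\end{proposition}

\begin{proof}
Assume $\|c\|_{C^{-\alpha}}\le1$. By a shift of time it suffices to bound $T^c_{0,h}f(x)$, with $h\le1$. For $0<r<h$, set
$$p=p_r(x,\cdot),\qquad u=P_{h-r}f,\qquad e(r)=\Big(\int_\OO p\,|\nabla u|^2\Big)^{1/2},\qquad\V=\V_hf(x).$$
Then $T^c_{0,h}f(x)=\int_0^h\int_\OO p\,c_r\cdot\nabla u\,dy\,dr$, and $\int_0^he(r)^2dr=\V^2$ by \eqref{eq:ito}. From \eqref{eq:fisher}, \eqref{eq:var} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:pu}
\int_\OO|\nabla p|\,|\nabla u|\lesssim r^{-1/2}e(r),\qquad\int_\OO p\,|Lu|\lesssim(h-r)^{-1}\,\V.
\end{equation}

\smallskip

\textbf{Step 1 -- one scale.} For $\tau\le1$, set $g=G_\tau c_r$, $\phi=\dv g$ and $S_{ij}=\partial_jg_i-\partial_ig_j$. With $(\dv S)_i=\sum_j\partial_jS_{ij}$, we have
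$$\Delta g=\nabla\phi+\dv S,\qquad|\phi|+|S|+\sqrt\tau\,|\nabla S|\lesssim\tau^{-(1+\alpha)/2}.$$
Formula \eqref{eq:green} with $v=p\phi$ gives
$$\int_\OO p\,\nabla\phi\cdot\nabla u=-\int_\OO\phi\,\nabla p\cdot\nabla u-2\int_\OO\phi\,p\,Lu.$$

Let $\chi=\min\big(1,(\rho/\sqrt\tau-1)_+\big)$. This Lipschitz function has compact support in $\OO$, where $p$ and $u$ are smooth. Since $S$ is antisymmetric,
$$\int_\OO p\,\dv(\chi S)\cdot\nabla u=-\sum_{i,j}\int_\OO\chi\,S_{ij}\,\partial_jp\,\partial_iu.$$
The remaining field satisfies $|\dv((1-\chi)S)|\lesssim\tau^{-1-\alpha/2}\mathbf 1_{\{\rho\le2\sqrt\tau\}}$. Using \eqref{eq:pu}, we obtain
\begin{equation}\label{eq:scale}
\Big|\int_\OO p\,\Delta G_\tau c_r\cdot\nabla u\Big|\lesssim\tau^{-\frac{1+\alpha}2}\Big(\frac{e(r)}{\sqrt r}+\frac{\V}{h-r}\Big)+\tau^{-1-\frac\alpha2}\int_{\{\rho\le2\sqrt\tau\}}p\,|\nabla u|.
\end{equation}

\smallskip

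\textbf{Step 2 -- all scales.} Set $m=\min(r,h-r)$. As $\tau\to0$, $G_\tau c_r\to c_r$ boundedly and almost everywhere. So the identity
$$c_r=G_mc_r-\int_0^m\Delta G_\tau c_r\,d\tau$$
can be integrated against $p\nabla u$. Its first term contributes at most $m^{-\alpha/2}e(r)$. The last term of \eqref{eq:scale}, integrated in $\tau$, is bounded by a multiple of
$$\int_\OO\rho^{-\alpha}p\,|\nabla u|\le\big(P_r(\rho^{-2\alpha})(x)\big)^{1/2}e(r)\lesssim r^{-\alpha/2}e(r),$$
by \eqref{eq:layer}. Integrating the other terms of \eqref{eq:scale} over $(0,m)$ as well, we find
$$\Big|\int_\OO p\,c_r\cdot\nabla u\Big|\lesssim m^{-\alpha/2}e(r)+(h-r)^{-(1+\alpha)/2}\,\V.$$
We integrate in $r$ and apply the Cauchy--Schwarz inequality to the first term. This gives $|T^c_{0,h}f(x)|\lesssim h^{(1-\alpha)/2}\V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:refl}]
The bounded drifts $b^n=G_{1/n}b$ converge to $b$ in $C^{-\alpha'}$, for every $\alpha'\in(\alpha,1/2)$. By Proposition \ref{prop:refl} they form a Young drift of order $(1-\alpha')/2>1/4$. By the same proposition, any other sequence as in the statement defines the same Young drift. So Theorem \ref{thm:main} applies.

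Finally, $G_{1/n}$ is a contraction of $C^{-\alpha}$. We apply \eqref{eq:main} to $G_{1/n}b$ and $G_{1/n}c$, with $\theta=(1-\alpha)/2$, and let $n\to\infty$.
\end{proof}

\subsection{The Skorokhod equation}

Set
$$\nn^\eps(y)=\frac12\int p_\eps(y,z)\,\nn(z)\,\Sigma(dz).$$
For reflected Brownian motion, $\int_0^t\nn^\eps(X_r)\,dr\to\int_0^t\nn(X_r)\,d\ell_r$ in $L^2$. This follows from Kac's second moment formula, since the expectations of these additive functionals converge uniformly and those of their variations stay bounded. For a bounded drift, the convergence still holds in probability, by Girsanov's theorem.

\begin{proposition}\label{prop:sko}
Let $Y$ be the solution in Theorem \ref{thm:refl}, started from $x$, and let $b^m=G_{1/m}b$. The limits in
$$B_t:=Y_t-x-\lim_{m\to\infty}\int_0^tb^m_r(Y_r)\,dr-\lim_{\eps\to0}\int_0^t\nn^\eps(Y_r)\,dr$$
exist in $L^2$, and $B$ has a modification that is a Brownian motion in the completed filtration of $Y$.
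\end{proposition}

\begin{proof}
Let $Y^n$ be the diffusion with drift $b^n$, and let $\theta=(1-\alpha)/2$. In Steps 1 and 2, $Z$ is either $Y$ or one of the $Y^n$, and $U$ denotes its transition operators. All bounds are uniform in this choice.

Let $g$ be bounded, $\delta\le\min(t-s,1)$ and $\delta_k=2^{-k}\delta$. By \eqref{eq:apriori}, $U_{s,t-\delta_k}P_{\delta_k}g$ tends to $U_{s,t}g$. Telescoping and using \eqref{eq:apriori} again,
\begin{equation}\label{eq:tel}
|U_{s,t}g-U_{s,t-\delta}P_\delta g|\lesssim\sum_{k\ge1}\delta_k^\theta\;U_{s,t-\delta_{k-1}}\Big[\big(P_{\delta_k}|P_{\delta_k}g|^2\big)^{1/2}\Big].
\end{equation}

\smallskip

\textbf{Step 1 -- the drift.} Fix $\alpha'\in(\alpha,1/2)$, and let $g$ be a bounded function on $\R^d$ with $\|g\|_{C^{-\alpha'}}\le1$. With $\chi$ as above, write
$$\Delta G_\tau g=\dv(\chi\nabla G_\tau g)+\dv((1-\chi)\nabla G_\tau g).$$
Integrating the first term by parts and using \eqref{eq:fisher} and \eqref{eq:layer}, we get $|P_r\Delta G_\tau g|\lesssim\tau^{-(1+\alpha')/2}r^{-1/2}$. An integration over $\tau<r$ gives $\|P_rg\|_\infty\lesssim r^{-\alpha'/2}$.

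Since $\theta>\alpha'/2$, \eqref{eq:tel} with $\delta=t-s\le1$ then gives $\|U_{s,t}g\|_\infty\lesssim(t-s)^{-\alpha'/2}$. By Lemma \ref{lem:le}, every bounded drift $c$ satisfies
\begin{equation}\label{eq:kry}
\Big\|\int_0^Tc_r(Z_r)\,dr\Big\|_2\le C_T\|c\|_{C^{-\alpha'}}.
\end{equation}
In particular the first limit exists.

\smallskip

\textbf{Step 2 -- the reflection.} Fix $r_0>0$ and $h_0\le1$. Let $\Theta$ be the supremum of $\sqrt{t-s}\,\|U_{s,t}w_r\|_\infty$ over $r\ge r_0$ and $t-s\le h_0$. It is finite. With $\delta=t-s$, \eqref{eq:tel} and \eqref{eq:w} give
$$U_{s,t}w_r\lesssim w_{r+\delta}+\sum_{k\ge1}\delta_k^\theta\,U_{s,t-\delta_{k-1}}w_{r+\delta_k}.$$
The first term and the term $k=1$ are $O(\delta^{-1/2})$. For $k\ge2$ we have $t-\delta_{k-1}-s\ge\delta/2$. Hence $\Theta\le C+Ch_0^\theta\Theta$, with $C$ independent of $r_0$. Taking $h_0$ small, and using that $U$ is a contraction, we obtain for all $r>0$ and $s<t$
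$$\|U_{s,t}w_r\|_\infty\lesssim\min(t-s,1)^{-1/2}.$$

Now $|\nn^\eps|\lesssim w_\eps$ and $P_\delta\nn^\eps=\nn^{\eps+\delta}$. So for $2\delta\le\min(t-s,1)$, \eqref{eq:tel} gives
$$\|U_{s,t}\nn^\eps-U_{s,t-\delta}\nn^{\eps+\delta}\|_\infty\lesssim\delta^\theta\min(t-s,1)^{-1/2}.$$
Set $g=\nn^\eps-\nn^{\eps'}$. Treating separately the times $t\le s+2\delta$, we find
$$\lambda:=\sup_{s\le T}\int_s^T\|U_{s,t}g\|_\infty\,dt\le C_T\big(\delta^\theta+\|\nn^{\eps+\delta}-\nn^{\eps'+\delta}\|_\infty\big).$$
For fixed $\delta$, the last norm tends to zero as $\eps,\eps'\to0$, by \eqref{eq:gauss}. So $\lambda\to0$. By the Markov property,
$$\E\Big|\int_0^Tg(Z_r)\,dr\Big|^2\le2\lambda\int_0^TU_{0,s}|g|(x)\,ds\le C_T\lambda.$$
Thus the second limit exists, uniformly in $Z$.

\smallskip

\textbf{Step 3 -- conclusion.} The functional
$$F_t^{m,\eps}(y)=y_t-x-\int_0^t(b^m_r+\nn^\eps)(y_r)\,dr$$
is continuous on path space. Let $B^n$ be the Brownian motion that drives $Y^n$ in \eqref{eq:refl}. As $m\to\infty$ and $\eps\to0$, \eqref{eq:kry} and Step 2 show that $F^{m,\eps}_t(Y)\to B_t$ in $L^2$. They also show that $F_t^{m,\eps}(Y^n)-B^n_t\to0$ in $L^2$, uniformly in $n\ge m$.

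Since $Y^n\to Y$ in law, the finite-dimensional distributions of $(Y^n,B^n)$ converge to those of $(Y,B)$. So $B_t-B_s$ is centred Gaussian with covariance $(t-s)\mathrm{Id}$, and independent of $(Y_r)_{r\le s}$. As $B$ is adapted, this proves the claim.
\end{proof}

\section{Infinite-dimensional and hypoelliptic diffusions}\label{sec:other}

The two remaining theorems have a common proof. We describe the spaces of drifts and the two settings, and then estimate the response.

\subsection{H\"older spaces through the semigroup}\label{ss:holder}

Let $0<\alpha<1$. We identify a distribution with the family of its regularizations. An element $b$ of $\CP^{-\alpha}$ is a Borel map $(r,t,x)\mapsto P_rb_t(x)\in H$, defined for $r>0$, such that $P_{r'}(P_rb_t)=P_{r+r'}b_t$ and $\|b\|_{\CP^{-\alpha}}<\infty$. Bounded drifts are examples.

For a bounded drift $c$ we also use the weaker seminorm
$$\N_\alpha(c):=\sup_{0<t-s\le1}(t-s)^{\alpha/2-1}\Big\|\int_s^tP_{r-s}c_r\,dr\Big\|_\infty.$$
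Our semigroups need not be analytic on bounded functions. For this reason the regularization below includes a shift of time.

\begin{lemma}\label{lem:approx}
Let $b\in\CP^{-\alpha}$ and $b^\eps_t:=P_\eps b_{t+\eps}$. For $\eps,\eps'\in(0,1]$ and $\alpha\le\alpha'<1$,
$$\N_\alpha(b^\eps)\lesssim\|b\|_{\CP^{-\alpha}},\qquad\N_{\alpha'}(b^\eps-b^{\eps'})\lesssim|\eps-\eps'|^{(\alpha'-\alpha)/2}\,\|b\|_{\CP^{-\alpha}},$$
with absolute constants. If $b$ is bounded, the value $\eps=0$ is allowed.
\end{lemma}

\begin{proof}
Assume that $b$ has norm one. The function $F(a)=\int_0^aP_rb_{s+r}\,dr$ is $(1-\alpha/2)$-H\"older on $[0,2]$ for the uniform norm, and
$$\int_s^{s+h}P_{r-s}b^\eps_r\,dr=F(h+\eps)-F(\eps).$$
This gives the first bound. The difference of these expressions for $\eps$ and $\eps'$ is $O\big(\min(h,|\eps-\eps'|)^{1-\alpha/2}\big)$, which gives the second.
\end{proof}

\subsection{Evolution equations in a Hilbert space}\label{ss:hilb}

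In the setting of Theorem \ref{thm:hilb}, $E=H$, $\nabla$ is the Fr\'echet gradient, and
$$X_t=e^{-tA}x+\int_0^te^{-(t-r)A}\,dW_r.$$
For $t>0$ the function $P_tf$ is smooth with bounded derivatives \cite[Chapter 6]{DZ}, and
\begin{equation}\label{eq:commute}
\nabla P_{r+t}f=e^{-rA}P_r\nabla P_tf.
\end{equation}
Assumption (M) is clear, and (I) follows from \eqref{eq:commute} and the Clark--Ocone formula. The stochastic convolution is Gaussian, with increments of second moment $O(|t-s|^\eta)$. Moreover
$$|e^{-tA}x-e^{-sA}x|^2\le|e^{-sA}x|^2-|e^{-tA}x|^2,\qquad s\le t.$$
So (K) holds, with $\kappa$ a multiple of $t-|e^{-tA}x|^2$.

By \eqref{eq:commute}, $|\nabla P_tf|^2\le P_r|\nabla P_{t-r}f|^2$ for $r<t$. With \eqref{eq:ito}, this gives the reverse Poincar\'e inequality
\begin{equation}\label{eq:rev}
|\nabla P_tf|\le t^{-1/2}\,\V_tf.
\end{equation}

\emph{Example.} Take $H=L^2(\R/\mathbb Z)$ and $A=-\frac12\partial_z^2$. Consider a random string with the self-interaction
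$$b(y)(z)=\int g\big(y(z)-y(z')\big)\,dz',$$
where $g$ is a distribution on $\R$ of regularity $-\gamma$, with $0<\gamma<1$. For $r\le1$ and $|a|\le1/2$, the variance of $X_r(z)-X_r(z+a)$ is at least a multiple of
$$\sum_{k\ge r^{-1/2}}\frac{\sin^2(\pi ka)}{k^2}\gtrsim\min(\sqrt r,|a|).$$
So $\|P_rb\|_\infty\lesssim r^{-\gamma/4}$. Thus $b\in\CP^{-\gamma/2}$, and Theorem \ref{thm:hilb} applies. For the local drift $g(y(z))$, our theorem also gives $\gamma<1$. In that special case Butkovsky and Mytnik \cite{BM} obtain the larger range $\gamma<3/2$.

\subsection{H\"ormander diffusions}\label{ss:horm}

In the setting of Theorem \ref{thm:horm}, $E=\R^d$, $H=\R^m$, $\nabla=(V_1,\dots,V_m)$ and $L=V_0+\frac12\sum_jV_j^2$.

We define brackets and their weights recursively. The fields $V_1,\dots,V_m$ have weight $1$. If $Z$ has weight $w$, then $[V_j,Z]$ has weight $w+1$ for $j\ge1$, and $[V_0,Z]$ has weight $w+2$. Our hypothesis is that finitely many brackets $Z_k$ satisfy $\sum_k(Z_k(x)\cdot\xi)^2\gtrsim|\xi|^2$, uniformly in $x$.

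We use the integration by parts formulas of Kusuoka and Stroock \cite{KS}, in the form given by Kusuoka \cite{Kus}. Let $\mathcal Z$ be a composition of brackets, of total weight $w$. There are random variables $\Phi_{t,x}$ and $\Psi_{t,x}$, bounded in $L^2$ uniformly in $t\le1$ and $x$, such that for $f\in C_b^\infty$
\begin{equation}\label{eq:ks}
\mathcal ZP_tf(x)=t^{-w/2}\,\E_x[\Phi_{t,x}f(X_t)],\qquad P_t\mathcal Zf(x)=t^{-w/2}\,\E_x[\Psi_{t,x}f(X_t)].
\end{equation}

Each $\partial_i$ is a combination of brackets with coefficients in $C_b^\infty$. So all derivatives of $P_tf$ are controlled by $\|f\|_\infty$, and the first formula extends to bounded Borel $f$ by a monotone class argument. Assumptions (M) and (K) are clear, and (I) is It\^o's formula. Applying \eqref{eq:ks} to $f-P_tf(x)$ gives
\begin{equation}\label{eq:ksv}
|\mathcal ZP_tf|\lesssim t^{-w/2}\,\V_tf,\qquad t\le1.
\end{equation}

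\emph{Example.} The second formula in \eqref{eq:ks}, applied to $\phi-\phi(x)$, gives
$$|P_tV_j\phi(x)|\lesssim t^{-1/2}\|\phi(X_t)-\phi(x)\|_2,\qquad j\ge1.$$
By mollification, $\CP^{-\alpha}$ contains every drift $b^i=\sum_{j\ge1}V_j\phi_{ij}$ whose potentials $\phi_{ij}$ are bounded and $(1-\alpha)$-H\"older.

\subsection{Response estimate}

\begin{proposition}\label{prop:resp}
In the settings of Sections \ref{ss:hilb} and \ref{ss:horm}, every bounded drift satisfies
$$[c]_{(1-\alpha)/2}\le C\,\N_\alpha(c),\qquad0<\alpha<1.$$
In the first setting, $C$ depends only on $\alpha$.
\end{proposition}

\begin{proof}
Assume $\N_\alpha(c)\le1$. As before, it suffices to bound $T^c_{0,h}f(x)$ for $h\le1$. We work under $\PP_x$ and set
$$u_r=P_{h-r}f,\qquad\V=\V_hf(x),\qquad B_{r,r'}=\int_r^{r'}c_v(X_v)\,dv.$$
By Lemma \ref{lem:le} and \eqref{eq:var},
\begin{equation}\label{eq:B}
\|B_{r,r'}\|_2\lesssim(r'-r)^{1-\alpha/2},\qquad\|\V_{h-r}f(X_r)\|_2\le\V.
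\end{equation}
Cut $[0,h)$ into the intervals $[\sigma,\tau]=[h-2\delta,h-\delta]$, with $\delta=2^{-j}h$ and $j\ge1$. It is enough to prove that
\begin{equation}\label{eq:piece}
\Big|\E_x\int_\sigma^\tau(c_r\cdot\nabla u_r)(X_r)\,dr\Big|\lesssim\delta^{(1-\alpha)/2}\,\V,
\end{equation}
since these bounds can be summed over $j$.

\smallskip

\textbf{Step 1 -- Hilbert spaces.} By \eqref{eq:commute}, $\nabla u_r(X_r)=e^{-(\tau-r)A}\,\E_r\nabla u_\tau(X_\tau)$. So the expectation in \eqref{eq:piece} equals $\E_x[M\cdot\nabla u_\tau(X_\tau)]$, where
$$M=\int_\sigma^\tau e^{-(\tau-r)A}c_r(X_r)\,dr=e^{-\delta A}B_{\sigma,\tau}+\int_\sigma^\tau Ae^{-(\tau-r)A}B_{r,\tau}\,dr.$$
Since $\|Ae^{-tA}\|\le1/t$, \eqref{eq:B} gives $\|M\|_2\lesssim\delta^{1-\alpha/2}$. By \eqref{eq:rev} and \eqref{eq:B}, $\|\nabla u_\tau(X_\tau)\|_2\le\delta^{-1/2}\V$. This proves \eqref{eq:piece}.

\smallskip

\textbf{Step 2 -- H\"ormander diffusions.} We have $(\partial_r+L)V_iu_r=[L,V_i]u_r$, and
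$$[L,V_i]=[V_0,V_i]+\frac12\sum_{j\ge1}\big(V_j[V_j,V_i]+[V_j,V_i]V_j\big)$$
is a sum of terms of weight $3$. By It\^o's formula,
$$\E_x\int_\sigma^\tau(c^i_rV_iu_r)(X_r)\,dr=\E_x\big[B^i_{\sigma,\tau}\,V_iu_\tau(X_\tau)\big]-\E_x\int_\sigma^\tau B^i_{\sigma,r}\,[L,V_i]u_r(X_r)\,dr.$$
By \eqref{eq:ksv} and \eqref{eq:B}, the right side is bounded by a multiple of
$$\delta^{1-\alpha/2}\big(\delta^{-1/2}+\delta\cdot\delta^{-3/2}\big)\V.$$
This proves \eqref{eq:piece}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:hilb} and \ref{thm:horm}]
Let $b\in\CP^{-\alpha}$, with $\alpha<\alpha'<1/2$. By Lemma \ref{lem:approx} and Proposition \ref{prop:resp}, $(b^{1/n})$ is a Young drift of order $\theta'=(1-\alpha')/2$. If $c$ is a bounded drift, the same two results give
$$[c-b]_{\theta'}=\lim_{\eps\to0}\,[(c-b)^\eps]_{\theta'}\lesssim\|c-b\|_{\CP^{-\alpha'}}.$$
So any bounded drifts that converge to $b$ in $\CP^{-\alpha'}$ define the same Young drift, and Theorem \ref{thm:main} applies. For the stability estimate, apply \eqref{eq:main} to $b^\eps$ and $c^\eps$, with $\theta=(1-\alpha)/2$, and let $\eps\to0$.
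\end{proof}

\subsection{The threshold}\label{ss:sharp}

We end with a standard example from homogenization. For planar Brownian motion, take
$$b^n(x)=\sqrt n\,(\cos nx_1,\sin nx_1).$$
Then $b^n\to0$ in $\CP^{-\alpha}$ for every $\alpha>1/2$. By Proposition \ref{prop:resp}, $[b^n]_\theta\to0$ for every $\theta<1/4$.

Modulo $2\pi/n$, the first coordinate of the diffusion has an invariant density proportional to $\exp(2n^{-1/2}\sin nx_1)$. The mean $m_n$ of $\sqrt n\sin nx_1$ for this density tends to $1$. The equation
$$\tfrac12\psi''+\sqrt n\cos(nx_1)\,\psi'=\sqrt n\sin nx_1-m_n$$
has a periodic solution with $|\psi|+|\psi'|\lesssim n^{-1/2}$. By It\^o's formula, the second coordinate therefore converges in law to $x_2+W^2_t+t$. So \eqref{eq:main}, with $c=0$, is false for $\theta<1/4$.

\appendix

\section{Estimates on the Neumann heat kernel}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
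\textbf{Step 1 -- proof of \eqref{eq:fisher}.} We use Glaeser's argument for non-negative functions. Fix $x,y$ and set $g(t)=p_t(x,y)$. By \eqref{eq:gauss}, there is a Gaussian $\mathcal G=Ct^{-d/2}e^{-|x-y|^2/(Ct)}$ such that $g(t)\le\mathcal G$, and $|g''|\le t^{-2}\mathcal G$ on $[t/2,3t/2]$. For $0<a\le t/2$, Taylor's formula and $g(t\pm a)\ge0$ give
$$|g'(t)|\le\frac{g(t)}a+\frac{a\,\mathcal G}{2t^2}.$$
The choice $a=\frac t2(g(t)/\mathcal G)^{1/2}$ gives $g'(t)^2\le6t^{-2}g(t)\,\mathcal G$. Hence
\begin{equation}\label{eq:time}
\int_\OO\frac{(\partial_tp_t(x,y))^2}{p_t(x,y)}\,dy\lesssim t^{-2}.
\end{equation}
Since $LP_tf(x)=\int\partial_tp_t(x,y)\big(f(y)-P_tf(x)\big)\,dy$, the first bound follows by the Cauchy--Schwarz inequality.

For the second, set $p=p_t(x,\cdot)$ and $q=t^{d/2}p$. As $p$ is continuous and positive on $\overline\OO$, we have $\log q\in H^1(\OO)$. By \eqref{eq:green} and \eqref{eq:time},
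$$\int_\OO\frac{|\nabla p|^2}p=-2\int_\OO\partial_tp\,\log q\lesssim t^{-1}\Big(t^{-d/2}\int_\OO q\log^2q\Big)^{1/2}.$$
The function $q$ is bounded, so $q\log^2q\lesssim\sqrt q$. By \eqref{eq:gauss}, the last factor is bounded.

\smallskip

\textbf{Step 2 -- proof of \eqref{eq:layer} and \eqref{eq:w}.} Let $\mu$ be a measure carried by $\{\rho\le\sqrt t\}$, such that every ball of radius $R$ has mass $O(R^{d-1})$. Summing \eqref{eq:gauss} over annuli centred at $x$ gives
\begin{equation}\label{eq:mu}
\int p_t(x,y)\,\mu(dy)\lesssim t^{-1/2}e^{-\rho(x)^2/(Ct)}\lesssim w_t(x).
\end{equation}
Since $\OO$ is Lipschitz, every ball $B$ of radius $R$ satisfies
$$\Sigma(B)\lesssim R^{d-1},\qquad|\OO\cap B\cap\{\rho\le\delta\}|\lesssim\delta R^{d-1}.$$
Integrating the second bound in $\delta$ gives $\int_{\OO\cap B}w_r\lesssim R^{d-1}$.

Taking $\mu=\delta^{-1}\mathbf 1_{\{\rho\le\delta\}}dy$ in \eqref{eq:mu} proves the first bound of \eqref{eq:layer} for $\delta\le\sqrt t$. For larger $\delta$ it is trivial. Since $2\alpha<1$, it follows that
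$$P_t(\rho^{-2\alpha})\lesssim\int_0^\infty\min\big(1,\delta/\sqrt t\big)\,\delta^{-2\alpha-1}d\delta\lesssim t^{-\alpha}.$$

Taking $\mu=\Sigma$ proves the first bound of \eqref{eq:w}. Since $\rho$ is $1$-Lipschitz,
$$w_r(y)\le\big(1+|x-y|/\sqrt r\big)^2\,w_r(x).$$
With \eqref{eq:gauss}, this proves the third bound of \eqref{eq:w}, and the second when $t\le r$. When $t>r$, we have $w_r\le4w_t+w_r\mathbf 1_{\{\rho\le\sqrt t\}}$. We apply the previous case to the first term and \eqref{eq:mu} to the second. This gives $P_tw_r\lesssim w_t\lesssim w_{r+t}$.
\end{proof}

\end{document}
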